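\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\underline{Proof}: }{\hfill$\square$\par\vskip10pt}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\nb}{\bar n}
\begin{document}

\title{The least manipulable anonymous rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the smallest number of manipulable profiles of an anonymous and unanimous social choice rule, and of an anonymous and Pareto optimal one, together with all rules that attain these minima. The results hold for any number $m\geq3$ of alternatives once the number of agents exceeds a fixed power of $m$. The minima were previously known for three alternatives. Under unanimity and $m\geq4$, the least manipulable rules hold a majority vote between two fixed alternatives unless all agents share a top alternative. Under Pareto optimality, they are the rules that never leave any agent worse off than a fixed status quo.

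\medskip
\noindent\textit{JEL-Numbers:} D71, D72.
\end{abstract}

\section{Introduction}

A committee of $n$ agents has to select one of $m\geq3$ alternatives on the basis of reported rankings. A rule is {\it manipulable} at a profile of rankings if some agent obtains an alternative she likes better by reporting a false ranking. By the Gibbard-Satterthwaite theorem \cite{Gib,Sat}, a rule that treats the agents symmetrically and can select three or more alternatives is manipulable at some profile. The theorem does not say at how many.

Kelly \cite{Kel} proposed to count these profiles and to look for the rules with the smallest count. For anonymous rules, the main answers are due to Maus, Peters and Storcken. They solve the problem for surjective rules \cite{MPS1} and for surjective rules that use only the agents' top alternatives \cite{MPS2}. For the two standard efficiency requirements, unanimity and Pareto optimality, they find the minimum when there are three alternatives and leave the description of all minimizers as a conjecture \cite{MPS3}. To our knowledge, neither minimum has been determined for any $m\geq4$.

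This paper finds both minima and all minimizers for every $m\geq3$, provided that $n\geq m^\gamma$ for an absolute constant $\gamma$. To see what the answers look like, let the alternatives be $a$, $b$, $x$ and $y$, and consider two rules.
\begin{itemize}
\item[(a)] If all agents rank the same alternative first, select it. Otherwise, take a majority vote between $a$ and $b$. A lie can only pay when all agents but one rank $x$ first, or all but one rank $y$ first. The share of manipulable profiles is about $2n\cdot4^{-n}$. The rule is unanimous but not Pareto optimal.
\item[(b)] Select a Pareto optimal alternative that every agent finds at least as good as $a$. A lie can only pay when two alternatives are both unanimously preferred to $a$. The share of manipulable profiles is about $3\cdot3^{-n}$.
\end{itemize}
We show that (a) is optimal among the anonymous and unanimous rules, and that (b) is optimal among the anonymous and Pareto optimal rules. So the two problems, which have the same value for three alternatives, differ by an exponential factor from four alternatives on.

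The lower bounds come from two facts. ($i$) If we condition on how each agent compares two alternatives, an anonymous rule with few manipulable profiles either almost always or almost never lets one further agent decide between them. This forces the rule to be close to one of a short list of simple rules. ($ii$) A rule can remove manipulations by departing from the nearby simple rule, but with one exception for three alternatives, it then creates more than it removes.

Section 2 states the results, and Section 3 presents the structure theorem behind ($i$). Section 4 discusses related work and what remains open. All proofs are in the Appendix.

\section{Minimal manipulability}

Let $X$ be the set of $m\geq3$ alternatives and $\cR$ the set of strict rankings of $X$. We write rankings as lists, best alternative first. A {\it rule} is a function $f:\cR^n\to X$. It is {\it manipulable at} $R\in\cR^n$ if, for some agent $i$ and some $s\in\cR$, the ranking $R_i$ places $f(s,R_{-i})$ above $f(R)$. Let $M(f)$ be the set of these profiles. We denote by $\mu$ the uniform probability on any power of $\cR$, and put $\delta(f)=\mu(M(f))$.

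Let $n_{xy}(R)$ be the number of agents who prefer $x$ to $y$ at $R$. If $n_{xy}(R)=n$, then $x$ {\it dominates} $y$. A rule is {\it anonymous} if it is invariant under permutations of the agents, {\it unanimous} if it selects any alternative that all agents rank first, and {\it Pareto optimal} if it never selects a dominated alternative. Two families of rules will matter.

\begin{definition}
For distinct $a,b\in X$ and $q\in\{1,\dots,n\}$, the \emph{quota rule} $(a,b,q)$ selects $b$ if $n_{ba}(R)\geq q$ and $a$ otherwise. It is a \emph{majority rule} if $q\in\{\lceil n/2\rceil,\lfloor n/2\rfloor+1\}$. A rule $d$ is \emph{elementary} if it is constant or a quota rule. Its \emph{unanimous extension} $d^*$ selects the common top alternative if there is one, and $d(R)$ otherwise.
\end{definition}

\begin{definition}
For $a\in X$, let $I_a(R)$ consist of $a$ and the alternatives that dominate $a$ at $R$. A rule $f$ is \emph{individually rational with respect to $a$} if $f(R)\in I_a(R)$ for all $R$. A profile $R$ is \emph{$a$-settled} if all agents have the same best alternative in $I_a(R)$, which is then denoted by $\beta_a(R)$. Otherwise, $R$ is \emph{$a$-contested}.
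\end{definition}

Elementary rules are nowhere manipulable. Rules that are anonymous, Pareto optimal and individually rational with respect to $a$ exist: take the first undominated member of $I_a(R)$ in a fixed order of $X$. Define
\begin{align*}
U(m,n)&=(m-2)\,n\,\big((m-1)!\big)^n\left[\frac m2-1-\frac{m}{6\cdot2^{n-1}}\binom{n-1}{\lfloor (n-1)/2\rfloor}\right],\\
V(m,n)&=(m!)^n\sum_{k=2}^{m-1}\frac{(-1)^k}{(k+1)^n}\binom{m-1}{k}\left[\sum_{t=1}^k(-1)^{t+1}\binom kt t^{1-n}-1\right].
\end{align*}
In particular, $V(3,n)=2^n-2$. These numbers count the manipulable profiles of our two families.

\begin{proposition}\label{count}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Let $d$ be elementary. Then $R\in M(d^*)$ if and only if, for some $c$ outside the range of $d$, exactly one agent does not rank $c$ first and this agent prefers $c$ to $d(R)$. Moreover, $|M(d^*)|\geq U(m,n)$, with equality if and only if $d$ is a majority rule.
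\item[(ii)] There are $V(m,n)$ profiles that are $a$-contested. A Pareto optimal rule that is individually rational with respect to $a$ is manipulable exactly at these profiles.
\end{itemize}
\end{proposition}

The main results show that no rule does better. In all theorems below, $\gamma$ is a sufficiently large absolute constant.

\begin{theorem}\label{unan}
Let $m\geq4$ and $n\geq m^\gamma$. Every anonymous and unanimous rule has at least $U(m,n)$ manipulable profiles. Equality holds if and only if the rule is the unanimous extension of a majority rule.
\end{theorem}

\begin{theorem}\label{pareto}
Let $m\geq3$ and $n\geq m^\gamma$. Every anonymous and Pareto optimal rule has at least $V(m,n)$ manipulable profiles. Equality holds if and only if the rule is individually rational with respect to some alternative.
\end{theorem}

For fixed $m$ and $n\to\infty$, the smallest possible shares of manipulable profiles are thus asymptotic to $\frac12(m-2)^2\,n\,m^{-n}$ and $\binom{m-1}{2}3^{-n}$, respectively.

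One case remains: unanimity with three alternatives. There the minimum was found in \cite{MPS3}, and our contribution is the complete list of minimizers.

\begin{theorem}\label{three}
Let $m=3$ and $n\geq3^\gamma$. Every anonymous and unanimous rule $f$ has at least $2^n-2$ manipulable profiles. Equality holds if and only if there is $a\in X$ such that $f=\beta_a$ on the $a$-settled profiles, apart from the following optional exceptions. For each of the two ways of naming the other alternatives $x$ and $y$, the rule may select $a$ when one agent reports $yax$ and all others report $xya$, provided that it selects $x$ when one agent reports $yxa$ and all others report $xya$.
\end{theorem}

\section{Rules with few manipulable profiles}

This section describes the anonymous rules whose share of manipulable profiles is at most of order $3^{-n}$. No efficiency requirement is imposed.

\subsection*{Active levels}

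Let $f$ be anonymous and $\nb=n-1$. A {\it subprofile} $Q\in\cR^{\nb}$ lists the rankings of all agents but one. The {\it option set} of the remaining agent is $O(Q)=\{f(Q,r)\mid r\in\cR\}$. If $f$ is not manipulable at $(Q,r)$, then $f(Q,r)$ is the best member of $O(Q)$ according to $r$.

For distinct $x,y\in X$ and $q\in\{0,\dots,\nb\}$, the {\it level} $(x,y,q)$ of the pair $\{x,y\}$ is the set of subprofiles with $n_{xy}(Q)=q$. It coincides with the level $(y,x,\nb-q)$. A level splits into {\it fibers}, one for each set of $q$ agents who may be the ones preferring $x$ to $y$. Each fiber is a product set of measure $2^{-\nb}$.

\begin{definition}
The level $(x,y,q)$ is \emph{active} if $x,y\in O(Q)$ for more than half of its subprofiles or, equivalently by anonymity, for more than half of each of its fibers. A subprofile $Q$ is \emph{regular} if $|O(Q)|\leq2$ and, for every pair $\{x,y\}$, we have $x,y\in O(Q)$ exactly when $Q$ lies on an active level of this pair.
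\end{definition}

For example, the quota rule $(a,b,q)$ has the single active level $(b,a,q-1)$. In general, a regular subprofile $Q$ lies on at most one active level. If it lies on none, then $f(Q,\cdot)$ is constant. If it lies on an active level of $\{x,y\}$, then $O(Q)=\{x,y\}$.

\subsection*{The structure theorem}

We will show that irregular subprofiles are about as rare as manipulable profiles. Active levels of different pairs must therefore have small intersections, and this leaves few possibilities. For $a\in X$ and $Y\subseteq X\setminus\{a\}$, let $h_{a,Y}$ be the rule that selects the first member of $Y$, in a fixed order, that dominates $a$, and selects $a$ if there is none.

\begin{theorem}\label{structure}
There is an absolute constant $\kappa$ with the following property. If $n\geq m^\gamma$ and $f$ is anonymous with $\delta(f)\leq m^23^{-n}$, then $\mu(f\neq h)\leq m^\kappa\delta(f)$ for a rule $h$ such that either
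\begin{itemize}
\item[(i)] $h$ is elementary, or
\item[(ii)] $h=h_{a,Y}$ with $|Y|\geq2$, and $\delta(f)\geq m^{-\kappa}3^{-n}$.
\end{itemize}
\end{theorem}

The error bound is linear in $\delta(f)$ and contains no factor that grows with $n$. The theorem also explains the role of $m$. The profiles with a given common top have measure $m^{-n}$. For $m\geq4$ this is far below $3^{-n}$, so the best unanimous rules fall under ($i$). Pareto optimality excludes ($i$).

\section{Conclusion}

For $n\geq m^\gamma$, we have solved Kelly's problem for anonymous rules under unanimity and under Pareto optimality. The closest earlier work is that of Maus, Peters and Storcken. Status quo voting appears as a minimizer for three alternatives in \cite{MPS3}, and Theorem \ref{pareto} extends that finding to every $m$. The unanimous extension of a constant rule is their optimal tops-only rule \cite{MPS2}. Theorem \ref{unan} shows that it can be improved upon when full rankings are used. Theorem \ref{three} answers, for large $n$, the question behind the conjecture in \cite{MPS3}. Our list is derived independently, and we have not matched it rule by rule against their examples. For the problem without anonymity, see Fristrup and Keiding \cite{FK} and \cite{MPS4}.

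A second line of work bounds $\delta(f)$ from below in terms of the distance $\varepsilon$ from $f$ to the nonmanipulable rules: see Friedgut, Kalai, Keller and Nisan \cite{FKKN}, Isaksson, Kindler and Mossel \cite{IKM}, and Mossel and R\'acz \cite{MR}. The general bound in \cite{MR} is of order $\varepsilon^{15}$ up to polynomial factors. A unanimous rule can have $\varepsilon$ of order $m^{-n}$, so this bound does not identify even the exponential rate in our problem. We do borrow techniques from these papers. Fibers come from \cite{FKKN}, restrictions to two agents from \cite{IKM}, and the use of isoperimetry inside fibers from \cite{MR}. Lemma \ref{two} is a counting version of the option set argument of Barber\`a and Peleg \cite{BP}. Dobzinski and Procaccia \cite{DP} give a related two-agent bound under Pareto optimality.

Our results do not cover $n<m^\gamma$, and we have not computed $\gamma$. Some lower bound on $n$ is needed, at least in Theorem \ref{three}. For $m=n=3$, the unanimous extension of a majority rule has $U(3,3)=6=2^3-2$ manipulable profiles, but it is not individually rational with respect to any alternative. We do not know whether the values $U(m,n)$ and $V(m,n)$ remain optimal for small $n$ when $m\geq4$.

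\section*{Appendix}

Let $K=m!$, so that $\log K\leq m^2$. We write $u\lesssim v$ if $u\leq m^\kappa v$ for an absolute constant $\kappa$ that does not depend on $\gamma$. Except in Lemma \ref{two} and in the final calculations, we assume $n\geq m^\gamma$. Thus $n$ exceeds any fixed power of $m$, and for each fixed $\theta>1$, the number $\theta^n$ exceeds any fixed power of $nK$. Lemma \ref{local} will also be used with $n-4$ agents, which only requires enlarging $\gamma$.

We begin with six lemmas that prepare the proof of Theorem \ref{structure}. The first one treats two agents.

\begin{lemma}\label{two}
Let $g$ be an anonymous rule for two agents. There is an elementary rule for two agents whose option sets equal those of $g$, except on a set of rankings of measure at most $32m^8\delta(g)$.
\end{lemma}

\begin{proof}
We may assume $\delta=\delta(g)\leq1/(32m^8)$. Write $\max_sA$ for the best member of $A$ according to $s$. Say that $s$ and $t$ {\it clash} if $\max_sO(t)\neq\max_tO(s)$. In that case $(s,t)\in M(g)$. Call a set of rankings {\it large} if its measure is at least $1/(4m^3)$. If all members of a set $B$ clash with all members of a large set, then $\mu(B)\leq4m^3\delta$.

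We will discard at most $2m^2$ such sets $B$. Their total measure is at most $8m^5\delta\leq1/(4m^3)$. Let $[x]$, $[xy]$ and $[xyz]$ be the sets of rankings that begin with the listed alternatives. Each has measure at least $m^{-3}$, so any half of one of them stays large throughout.

\begin{enumerate}
\item Call $x$ {\it live} if $x\in O(s)$ for at least half of the $s\in[x]$. Every $s\in[x]$ with $x\notin O(s)$ clashes with every $t$ with $x\in O(t)$. If $x$ is live, discard the former rankings. Otherwise, discard the latter. Now every remaining option set contains only live alternatives, and it contains the top of its ranking if that top is live.

\item Let $x$ and $y$ be live. Split what remains of $[xy]$ into $A_1$, where $y\in O(s)$, and $A_0$, where $y\notin O(s)$. Split what remains of $[yx]$ into $B_1$ and $B_0$ according to whether $x\in O(t)$. All pairs in $A_1\times B_1$ and in $A_0\times B_0$ clash. At least one of $A_1$ and $A_0$ is large. If $A_1$ is large, discard $B_1$. Then $B_0$ is large, so discard $A_0$, and write $y\to x$. Otherwise, discard $B_0$ and then $A_1$, and write $x\to y$.

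\item If $y\to x$, discard all $t$ that rank $y$ above $x$ and have $x\in O(t)$. They clash with every remaining $s\in[xy]$, because $x,y\in O(s)$ and hence $\max_sO(t)=x\neq\max_tO(s)$.
\end{enumerate}

Suppose that three alternatives are live. We can name them so that $y\to x\to z$. For remaining $s\in[zyx]$ and $t\in[xzy]$, we have $z\in O(s)$, $x\notin O(s)$ and $z\notin O(t)$. So $\max_tO(s)=z\neq\max_sO(t)$. Two large sets then clash, which gives $\delta\geq1/(16m^6)$, a contradiction.

If only one alternative is live, the remaining option sets are those of a constant rule. Otherwise, exactly two are live, say $y\to x$. Every remaining $t$ that ranks $y$ above $x$ has $O(t)=\{y\}$. Consider a remaining $t$ that ranks $x$ above $y$. If $y\notin O(t)$, it clashes with the rest of $[yx]$. If $x\notin O(t)$, it clashes with the rest of $[xy]$. After discarding these two sets, we have the option sets of the quota rule $(y,x,2)$.
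\end{proof}

The second lemma is a form of the edge-isoperimetric inequality, with its standard entropy proof.

\begin{lemma}\label{iso}
Let $k\in\{n-1,n\}$ and $A\subseteq F=F_1\times\dots\times F_k$, where $|F_j|\leq K$ for all $j$. Draw a uniform point of $F$, and obtain a second point by redrawing a uniformly chosen coordinate. Let $b$ be the probability that exactly one of the two points is in $A$. If $b\leq(3/4)^k$, then $A$ or its complement has relative size at most $5b\log K$.
\end{lemma}

\begin{proof}
We may assume that the relative size $\alpha$ of $A$ lies in $(0,1/2]$. Let $\xi$ be uniform on $A$, and let $p_j\in[1/K,1]$ be the relative size of $A$ in the line through $\xi$ in direction $j$. By the chain rule, entropy satisfies $H(\xi)\geq\sum_jH(\xi_j\mid\xi_{-j})$. This reads $\log(1/\alpha)\leq\sum_j\mathbb E\log(1/p_j)$. Convexity gives $\log(1/p)\leq2(1-p)\log K$ on $[1/K,1]$, and $\alpha\sum_j\mathbb E(1-p_j)=kb/2$. Hence
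$$\alpha\log(1/\alpha)\leq kb\log K.$$
It follows first that $\alpha\leq k(3/4)^k\log_2K\leq(4/5)^k$. Then $\log(1/\alpha)\geq k/5$, and the same inequality gives the claim.
\end{proof}

In the next three lemmas, $f$ is anonymous and $\delta=\delta(f)\leq0.35^n$.

\begin{lemma}\label{regular}
The set of irregular subprofiles has measure $\lesssim\delta$.
\end{lemma}

\begin{proof}
Fix a coordinate $j$ of the subprofile $Q$. Each value of $Q_{-j}$ defines an anonymous two-agent rule with option sets $t\mapsto O(t,Q_{-j})$. The average share of manipulable profiles of these rules is at most $\delta$. By Lemma \ref{two}, outside a set of measure $\lesssim\delta$, the set $O(Q)$ equals the option set at $Q_j$ of an elementary rule that depends only on $Q_{-j}$. Such an option set has at most two members. Whether it contains both $x$ and $y$ depends only on how $Q_j$ compares $x$ and $y$.

Fix $\{x,y\}$ and let $A=\{Q\mid x,y\in O(Q)\}$. Draw $Q$ uniformly, and obtain $Q'$ by redrawing $Q_j$ among the rankings that compare $x$ and $y$ in the same way. Since $Q'$ is also uniform, the probability that exactly one of $Q$ and $Q'$ is in $A$ is $\lesssim\delta$.

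For each fiber $F$ of $\{x,y\}$, let $b_F$ be the quantity of Lemma \ref{iso} for $A\cap F$. We have shown that the average of $b_F$ over the $2^{\nb}$ fibers is $\lesssim\delta$. In particular, $b_F\lesssim0.7^n$, so Lemma \ref{iso} applies to every fiber. Thus $F\setminus A$ has relative size $\lesssim b_F$ if the level of $F$ is active, and $F\cap A$ has relative size $\lesssim b_F$ otherwise. It remains to average over the fibers and to sum over the pairs.
\end{proof}

\begin{lemma}\label{close}
Let $h$ be an anonymous rule with the following properties at every regular subprofile $Q$ of $f$. If $Q$ lies on no active level, then $h(Q,\cdot)$ is constant. If $Q$ lies on an active level of $\{x,y\}$, then $h(Q,r)$ is the better of $x$ and $y$ according to $r$. Then $\mu(f\neq h)\lesssim\delta$ or $\mu(f=h)\lesssim\delta$. If $f$ has an active level, the former holds.
\end{lemma}

\begin{proof}
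If $Q$ is regular and $(Q,r),(Q,r')\notin M(f)$, then $f$ agrees with $h$ at both profiles or at neither. By Lemma \ref{regular} and anonymity, the set $\{f\neq h\}\subseteq\cR^n$ therefore has $b\lesssim\delta$ in Lemma \ref{iso}. This gives the first claim.

If a level is active, then $f=h$ at all $(Q,r)\notin M(f)$ with $Q$ regular and on that level. These profiles have measure at least $2^{-n}$, which excludes $\mu(f=h)\lesssim\delta$.
\end{proof}

\begin{lemma}\label{local}
If $d$ is elementary and $\mu(f\neq d)\leq0.35^n$, then $\mu(f\neq d)\lesssim\delta$.
\end{lemma}

\begin{proof}
The option sets of $f$ and $d$ differ on a set of measure at most $K\cdot0.35^n<2^{-n}$, which is less than half of any fiber. So $f$ and $d$ have the same active levels, and Lemma \ref{close} applies with $h=d$. Its second alternative is incompatible with $\mu(f\neq d)\leq0.35^n$.
\end{proof}

The sixth lemma bounds the intersection of two levels.

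\begin{lemma}\label{meet}
Consider uniform profiles of $k\in\{n-1,n\}$ agents.
\begin{itemize}
\item[(i)] If $\{x,y\}\neq\{z,w\}$, $k/4\leq q\leq3k/4$ and $0\leq q'\leq k$, then
$$\mu(n_{xy}=q,\ n_{zw}=q')\geq\frac{1.04^k}{k+1}\,3^{-k}.$$
\item[(ii)] If $x,y,a$ are distinct and $3k/4<q'\leq q\leq k$, then $\mu(n_{xa}=q,\ n_{ya}=q')\geq3^{-k}$. If also $q'<k$, this measure is at least $(k/2)3^{-k}$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Condition on the event, of measure $2^{-k}$, that exactly the first $q'$ agents prefer $z$ to $w$. The agents then prefer $x$ to $y$ independently, with probabilities $\pi_j\in\{1/3,1/2,2/3\}$. Let $p=q/k$. The inequality of arithmetic and geometric means, applied to the $\binom kq$ ways of having $n_{xy}=q$, bounds the conditional probability from below by
$$\binom kq\prod_j\pi_j^p(1-\pi_j)^{1-p}\geq\binom kq\left(\frac{2^{1/4}}3\right)^k.$$
The entropy bound for binomial coefficients gives $\binom kq\geq(256/27)^{k/4}/(k+1)$. The claim follows from $(512/27)^{1/4}>2.08$.

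($ii$) Let $l=k-q'$. Choose $q'$ agents to prefer both $x$ and $y$ to $a$, choose $q-q'$ agents to rank $x$ above $a$ above $y$, and let the others prefer $a$ to both. There are at least $\binom kl$ choices, each of measure at least $3^{-k}2^{-l}$. Finally, $\binom kl2^{-l}$ increases in $l$ for $l\leq k/4$, and its first two values are $1$ and $k/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{structure}}

Let $\delta=\delta(f)\leq m^23^{-n}$. We first study $f$ along a random path and then distinguish two cases.

\medskip
{\it PART 1: A random path.}

Fix distinct $x$ and $y$. Draw $R^n$ uniformly among the profiles at which $x$ dominates $y$. Independently, draw $R^0$ uniformly, either among all profiles or among those at which $y$ dominates $x$. Let $R^j$ take its first $j$ rankings from $R^n$ and the others from $R^0$, and put $Q^j=R^j_{-j}=R^{j-1}_{-j}$.

Each $R^j$ and $Q^j$ has density at most $2^n$ with respect to $\mu$. By Lemma \ref{regular}, the probability that some $R^j$ is manipulable or some $Q^j$ is irregular is $\lesssim n2^n\delta$, and hence below $1/4$. Call the path {\it clean} if neither happens and no $Q^j$ lies on an active level of a pair other than $\{x,y\}$.

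Along a clean path, $n_{xy}(R^j)$ rises to $n$ in steps of $0$ or $1$. The outcome changes at step $j$ if and only if this count rises from some $q$ to $q+1$ and $(x,y,q)$ is active. Every change is from $y$ to $x$, so there is at most one. We conclude:
\begin{itemize}
\item[($\star$)] If the path is clean, at most one level $(x,y,q)$ with $q\geq n_{xy}(R^0)$ is active. If there is one, then $f(R^0)=y$.
\end{itemize}

{\it PART 2: Suppose that at most one pair has active levels.}

If no level is active, let $h$ be the constant rule equal to a most frequent outcome of $f$. Since $\mu(f=h)\geq1/m$, Lemma \ref{close} gives ($i$).

Otherwise, let $\{x,y\}$ be the pair, and draw $R^0$ so that $y$ dominates $x$. A clean path exists. By ($\star$), there is exactly one active level $(x,y,q)$. Lemma \ref{close}, applied to the quota rule $(y,x,q+1)$, gives ($i$).

\medskip
{\it PART 3: Suppose that at least two pairs have active levels.}

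The intersection of two active levels of different pairs consists of irregular subprofiles, so its measure is $\lesssim\delta\lesssim3^{-n}$. By Lemma \ref{meet}($i$), no level with $\nb/4\leq q\leq3\nb/4$ is active. Every active level can therefore be written as $(x,y,q)$ with $q>3\nb/4$.

Take such a level, and draw $R^0$ uniformly among all profiles. For $\{z,w\}\neq\{x,y\}$, the count $n_{zw}(Q^j)$ is a sum of independent indicators with means in $[1/3,2/3]$. By Hoeffding's inequality, it lies outside $[\nb/4,3\nb/4]$ with probability at most $2e^{-\nb/72}$. The probability that $n_{xy}(R^0)>3\nb/4$ is also exponentially small. So, with probability above $1/2$, the path is clean and $n_{xy}(R^0)\leq3\nb/4$.

By ($\star$), $q$ is the only value above $3\nb/4$ for which $(x,y,q)$ is active, and $\mu(f=y)>1/2$. The latter shows that $y$ is the same alternative, say $a$, for all active levels. Hence the active levels are $(x,a,q_x)$, where $q_x>3\nb/4$ and $x$ ranges over a set $Y$ with $|Y|\geq2$.

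Apply Lemma \ref{meet}($ii$) to any two of these levels. Its first bound gives $3^{-n}\lesssim\delta$. Its second bound, together with $\delta\lesssim3^{-n}$, gives $q_x=\nb$ for all $x\in Y$. Lemma \ref{close} now applies with $h=h_{a,Y}$ and yields ($ii$). \hfill$\square$

\subsection*{Proof of Theorem \ref{unan}}

{\it PART 1: The cost of a departure.}

The lemma in this part is also used for Theorems \ref{pareto} and \ref{three}. Let $f$ and $h$ be anonymous rules with $\delta(f)\lesssim3^{-n}$ and $\mu(f\neq h)\lesssim3^{-n}$, and let $Z=\{R\mid f(R)\neq h(R)\}$.

Suppose that some rankings are {\it marked}. An agent is marked if her ranking is, and $\ell(R)$ is the number of marked agents. Say that $R$ {\it spreads} if there are at least $n/2$ unmarked agents $j$, for each of whom at least $K/m^3$ marked rankings $s$ satisfy $(s,R_{-j})\in Z\cup M(f)$.

Finally, let $\cA\subseteq\cR^4$. Let $W$ be the set of profiles at which some four agents, in some order, report a tuple of $\cA$, and put $E=M(f)\cap W$.

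\begin{lemma}\label{spread}
Suppose that
\begin{itemize}
\item[(a)] for each $\alpha\in\cA$, the rule $h(\alpha,\cdot)$ for $n-4$ agents is elementary;
\item[(b)] $W$ contains every profile with $2\leq\ell\leq6$; and
\item[(c)] every profile in $Z\setminus M(f)$ with $2\leq\ell\leq5$ spreads.
\end{itemize}
Then $|Z\cap W|\lesssim n^4|E|$, and the number of spreading profiles with $\ell=1$ is $\lesssim|E|/n$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cA$ and $g=f(\alpha,\cdot)$. Both $\delta(g)$ and $\mu(g\neq h(\alpha,\cdot))$ are $\lesssim K^43^{-n}$, and hence at most $0.35^{n-4}$. By Lemma \ref{local}, the number of profiles of $Z$ that begin with $\alpha$ is $\lesssim$ the number of profiles of $M(f)$ that begin with $\alpha$. Summing over $\alpha$ and using anonymity, we get $|Z\cap W|\lesssim n^4|E|$.

Among the profiles with $\ell=k$, let $z_k$ count those in $Z$ and $\sigma_k$ those that spread. A profile with $\ell=k+1$ can be written as $(s,R_{-j})$, with $s$ marked and $R_j$ unmarked, for at most $(k+1)K$ triples $(R,j,s)$. Counting these triples and using (b), we obtain
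$$\sigma_k\cdot\frac n2\cdot\frac K{m^3}\leq(k+1)K\,(z_{k+1}+|E|)\qquad\mbox{for }1\leq k\leq5.$$
By (b) and (c), $z_k\leq\sigma_k+|E|$ for $2\leq k\leq5$. Starting from $z_6\lesssim n^4|E|$, we find successively that $z_k\lesssim n^{k-2}|E|$ for $k=5,4,3,2$. Thus $\sigma_1\lesssim|E|/n$.
\end{proof}

{\it PART 2: The lower bound.}

Let $m\geq4$, and let $f$ be anonymous and unanimous with $|M(f)|\leq U(m,n)$. By Proposition \ref{count}, it suffices to show that $f=d^*$ for a majority rule $d$.

We have $\delta(f)\leq m^2n4^{-n}$. So Theorem \ref{structure} applies, and its case ($ii$) is impossible. Let $d$ be the elementary rule of case ($i$). Choose distinct $a$ and $b$ such that $d$ takes values in $\{a,b\}$ and depends only on $n_{ab}$.

An agent {\it dissents} from $c$ if she does not rank $c$ first. We use Lemma \ref{spread} with $h=d$, letting $\cA$ consist of the tuples in which no alternative is ranked first more than twice. Then $W$ is the set of profiles at which every alternative has at least two dissenters. Fix $c\in X$, and mark the rankings that do not begin with $c$. Conditions (a) and (b) are immediate.

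We claim that every $R\in Z\setminus M(f)$ with $1\leq\ell(R)\leq5$ spreads. Since $m\geq4$, there is $t\notin\{a,b,c\}$. Let $j$ be unmarked. Let $s$ be any of the $(m-3)!\geq K/m^3$ rankings that put $t$ first and put $a$ and $b$ in the last two places, in the same order as $R_j$. Then $R'=(s,R_{-j})$ satisfies $d(R')=d(R)$. Suppose that $R'\notin Z$, so that $f(R')=d(R)\neq f(R)$.
\begin{itemize}
\item If $s$ ranks $f(R)$ above $d(R)$, then $j$ manipulates at $R'$ via $R_j$. So $R'\in M(f)$.
\item Otherwise, $f(R)\in\{a,b\}$ and $R_j$ ranks $d(R)$ above $f(R)$. Then $j$ manipulates at $R$ via $s$, which is excluded.
\end{itemize}
This proves the claim, and with it condition (c).

Now let $R\in M(d^*)\setminus M(f)$. By Proposition \ref{count}, some $c$ has a single dissenter at $R$, and she prefers $c$ to $d(R)$. She can obtain $c$ under $f$ by unanimity, so $f(R)\neq d(R)$. By the claim, $R$ spreads for the marking associated with $c$. Summing the bound of Lemma \ref{spread} over $c$ gives $|M(d^*)\setminus M(f)|\lesssim|E|/n$, so this number is at most $|E|/2$. Since $W$ is disjoint from $M(d^*)$,
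$$U(m,n)\geq|M(f)|\geq|M(d^*)|+|E|/2\geq U(m,n)+|E|/2.$$
Hence $E=\emptyset$ and $d$ is a majority rule.

\medskip
{\it PART 3: The minimizers.}

Since $E=\emptyset$, Lemma \ref{spread} gives $f=d$ on $W$. By unanimity, $f=d^*$ at the profiles with a common top. It remains to consider a profile $R$ at which some $c$ has exactly one dissenter.

Suppose that $f(R)\neq d(R)$. We find a non-dissenter $j$ and a ranking $s$ that begins with some $t\notin\{a,b,c\}$, ranks $f(R)$ above $d(R)$, and satisfies $d(s,R_{-j})=d(R)$.
\begin{itemize}
\item If $f(R)\notin\{a,b\}$, take any non-dissenter and $s$ as in PART 2.
\item If $f(R)\in\{a,b\}$ and some non-dissenter prefers $f(R)$ to $d(R)$, take that agent and $s$ as in PART 2.
\item Otherwise, at least $n-1$ agents prefer $d(R)$ to $f(R)\in\{a,b\}$. Any non-dissenter can then reverse this comparison without changing the majority.
\end{itemize}
The profile $(s,R_{-j})$ is in $W$, so $f$ selects $d(R)$ there, and $j$ manipulates via $R_j$. This contradicts $E=\emptyset$. Thus $f=d^*$. \hfill$\square$

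\subsection*{Proof of Theorems \ref{pareto} and \ref{three}}

We first record two facts about a status quo $a$. They hold for every $n$.

\begin{lemma}\label{quo}
Let $f$ be any rule.
\begin{itemize}
\item[(i)] If $f$ is individually rational with respect to $a$, the profile $R$ is $a$-settled, and $f(R)=\beta_a(R)$, then $R\notin M(f)$.
\item[(ii)] If $R$ is $a$-contested, some agent $i$ prefers some $y\in I_a(R)$ to $f(R)$. If she reports a ranking that begins with $y,a$ (or with $a$, when $y=a$), the new profile $R'$ is $a$-settled and $\beta_a(R')=y$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Suppose that an agent obtains an alternative $z$ that she prefers to $\beta_a(R)$. Then she prefers $z$ to $a$. So do all other agents, by individual rationality. Hence $z\in I_a(R)$, which contradicts the definition of $\beta_a(R)$.

($ii$) If $f(R)\notin I_a(R)$, some agent prefers $a$ to $f(R)$. If $f(R)\in I_a(R)$, it is not everybody's best member of this set. In both cases, the new report gives $I_a(R')=\{y,a\}$.
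\end{proof}

Let $f$ be anonymous with $|M(f)|\leq V(m,n)$. Suppose that $f$ is Pareto optimal, or that $m=3$ and $f$ is unanimous. At an $a$-contested profile, at least two alternatives dominate $a$. So $\delta(f)\leq\binom{m-1}23^{-n}$, and Theorem \ref{structure} provides a rule $h$ with $\mu(f\neq h)\lesssim3^{-n}$. Let $Z=\{f\neq h\}$.

\medskip
{\it PART 1: We show that $h=h_{a,X\setminus\{a\}}$ for some $a$.}

Suppose that $h$ is elementary, with values in $\{u,v\}$ and depending only on $n_{uv}$. Let $c\notin\{u,v\}$.
\begin{enumerate}
\item {\it Suppose that $f$ is Pareto optimal.} Let $z$ be the value of $h$ when $n_{uv}=\lceil n/2\rceil$. All profiles with $n_{uv}=\lceil n/2\rceil$ and $n_{cz}=n$ are in $Z$. By Lemma \ref{meet}($i$), this contradicts $\mu(Z)\lesssim3^{-n}$.

\item {\it Suppose that $m=3$ and $f$ is unanimous.} At least $2^{n-1}$ profiles $R\in\{cuv,cvu\}^n$ contain each of the two rankings at least $n/4$ times, and $f(R)=c$ at all of them. Let $z=h(R)$, and let $z'$ be the other member of $\{u,v\}$. Let an agent with ranking $cz'z$ switch to $z'cz$. The value of $h$ is still $z$. So either the new profile is in $Z$, or this agent manipulates there to obtain $c$. Different choices of $R$ and of the agent give different profiles. Hence $\mu(Z\cup M(f))\geq n3^{-n}/8$, again a contradiction.
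\end{enumerate}
Thus $h=h_{a,Y}$ with $|Y|\geq2$. If $m=3$, then $Y=X\setminus\{a\}$. If $f$ is Pareto optimal and $x\notin Y\cup\{a\}$, then $Z$ contains all profiles at which $x$ dominates $a$ and no member of $Y$ does. Their measure is at least $2^{-n}-m3^{-n}$, which is too large. So $Y=X\setminus\{a\}$ in this case too. From now on, we omit the reference to $a$ in our terminology.

\medskip
{\it PART 2: We apply Lemma \ref{spread}.}

Mark the rankings that put $a$ first or second. If $\ell(R)\geq1$, then $|I(R)|\leq2$, so $R$ is settled and $h(R)=\beta(R)$. In particular, contested profiles have $\ell=0$. Let $\cA$ consist of the tuples with at least two marked rankings, so that $W=\{\ell\geq2\}$ and (b) holds. At most one alternative is above $a$ in all rankings of such a tuple, which gives (a).

We claim that a profile $R\in Z$ with $1\leq\ell(R)\leq5$ spreads, unless $f(R)=a$ and $R\in M(f)$. Let $e=f(R)$.
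\begin{enumerate}
\item {\it Suppose that $e\notin I(R)$.} Fix an agent $i$ who prefers $a$ to $e$. Let an unmarked agent $j\neq i$ switch to any ranking that begins with $e,a$. At the new profile, $I=\{a\}$. So either this profile is in $Z$, or its outcome is $a$ and $j$ manipulates via $R_j$.

\item {\it Suppose that $e\in I(R)$.} Then $e=a$, and $h(R)=z$ for some $z$ that dominates $a$. Let an unmarked agent switch to any ranking that begins with $z,a$. The value of $h$ is still $z$. If $R\notin M(f)$, the value of $f$ cannot be $z$, so the new profile is in $Z$.
\end{enumerate}
This proves the claim, and with it condition (c). Let
$$Z_1=\{R\in Z\mid\ell(R)=1\}\quad\mbox{and}\quad D=\{R\in Z_1\cap M(f)\mid f(R)=a\}.$$
By the claim and Lemma \ref{spread},
\begin{equation}\label{key}
|Z_1\setminus D|\lesssim|E|/n\qquad\mbox{and}\qquad|Z\cap W|\lesssim n^4|E|.
\end{equation}
Let $S$ be the set of contested profiles that are not manipulable. The sets $D$, $E$ and the set of contested profiles are pairwise disjoint. Therefore
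\begin{equation}\label{balance}
V(m,n)\geq|M(f)|\geq V(m,n)-|S|+|D|+|E|.
\end{equation}

{\it PART 3: We complete the proof of Theorem \ref{pareto}.}

Let $f$ be Pareto optimal. Then $D=\emptyset$, because $a$ is dominated at every profile of $D$. For each $R\in S$, Lemma \ref{quo}($ii$) gives at least $K/m^2$ profiles $R'$ with $\ell(R')=1$ and $h(R')=y$. We have $f(R')\neq y$ because $R$ is not manipulable, so $R'\in Z_1$. Each such $R'$ arises from at most $K$ profiles $R$, since the deviating agent is its only marked agent. Hence $|S|\leq m^2|Z_1|$, and (\ref{key}) gives $|S|\leq|E|/2$.

By (\ref{balance}), $E=S=\emptyset$ and $M(f)$ is exactly the set of contested profiles. In particular, $|M(f)|=V(m,n)$. By (\ref{key}), $f=h$ whenever $\ell\geq1$.

Suppose that $e=f(R)\notin I(R)$ at some profile $R$. Fix an agent who prefers $a$ to $e$, and let another agent switch to a ranking that begins with $e,a$. The new profile is settled and has outcome $a$, so the second agent manipulates there. This is a contradiction, so $f$ is individually rational. The converse is Proposition \ref{count}($ii$).

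\medskip
{\it PART 4: We complete the proof of Theorem \ref{three}.}

Let $X=\{a,x,y\}$. The unmarked rankings are $xya$ and $yxa$, and the contested profiles are those that use both of these rankings and no other.

For $R\in S$, let $J(R)\neq\emptyset$ be the set of agents whose top alternative is not $f(R)$. For $i\in J(R)$, obtain $R^{(i)}$ by swapping the last two alternatives of $R_i$. Then $h(R^{(i)})$ is the top of $R_i$. Since $R$ is not manipulable, $f(R^{(i)})$ is a different alternative, so $R^{(i)}\in Z_1$. The map $(R,i)\mapsto R^{(i)}$ is injective. Together with (\ref{key}), this gives
$$|S|\leq\sum_{R\in S}|J(R)|\leq|Z_1|\leq|D|+|E|/2.$$
By (\ref{balance}), $E=\emptyset$, $|M(f)|=2^n-2$, and all these inequalities are equalities. By (\ref{key}), $Z\cap W=\emptyset$ and $Z_1=D$.

So $|J(R)|=1$ for all $R\in S$, and $Z_1$ consists of the corresponding profiles $R^{(i)}$. Up to exchanging $x$ and $y$, the equality $|J(R)|=1$ means that one agent reports $yxa$, all others report $xya$, and $f(R)=x$. At $R^{(i)}$, the first agent reports $yax$ and the outcome is $a$. The only settled profiles with $\ell=0$ have a common top, and $f=\beta$ there by unanimity. Hence $f$ has the form stated in the theorem.

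Conversely, a rule of that form is individually rational, since $I(R)=X$ at contested profiles. By Lemma \ref{quo}($i$), each of its manipulable profiles is contested or belongs to an exception that is used. Each such exception concerns $n$ settled profiles. It also makes the $n$ contested profiles with one report $yxa$ and $n-1$ reports $xya$ nonmanipulable. Indeed, the $n-1$ agents obtain their top there. The remaining agent could only obtain $y$ by ranking it above $a$, and her reports $yxa$, $yax$ and $xya$ give $x$, $a$ and $x$. Thus the rule has at most $2^n-2$ manipulable profiles. \hfill$\square$

\section*{Calculations of Proposition \ref{count}}

{\bf Unanimous extensions.} The rules $d$ and $d^*$ differ only at profiles with a common top outside the range of $d$, and $d^*$ is not manipulable at such profiles. Since $d$ is nowhere manipulable, any manipulation of $d^*$ must move to one of them. This gives the description of $M(d^*)$.

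Fix $c$ outside the range of $d$. There are $n$ choices for the dissenter and $((m-1)!)^{n-1}$ choices for the other rankings. Let $d$ be the quota rule $(a,b,q)$. The dissenter decides between $a$ and $b$ for a share $p_q=2^{1-n}\binom{n-1}{q-1}$ of the latter choices.
\begin{itemize}
\item If she decides, she must rank $c$ above both $a$ and $b$, but not first. There are $m!/3-(m-1)!$ such rankings.
\item Otherwise, she must rank $c$ above one given alternative, but not first. There are $m!/2-(m-1)!$ such rankings.
\end{itemize}
As $n\geq3$, the profiles counted for different $c$ are distinct. Hence
$$|M(d^*)|=(m-2)\,n\,\big((m-1)!\big)^n\left[\frac m2-1-\frac m6\,p_q\right].$$
This is smallest exactly for the majority rules, where it equals $U(m,n)$. For a constant $d$, the same count gives the larger number $(m-1)\,n\,((m-1)!)^n(m/2-1)$.

\medskip
{\bf Status quo rules.} At an $a$-settled profile, $\beta_a(R)$ dominates every other member of $I_a(R)$. A Pareto optimal and individually rational rule therefore selects it. By the two parts of Lemma \ref{quo}, such a rule is manipulable exactly at the $a$-contested profiles.

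It remains to count them. By inclusion and exclusion,
$$\mu\big(I_a(R)=\{a\}\big)=\sum_{k=0}^{m-1}(-1)^k\binom{m-1}k(k+1)^{-n}.$$
For $x\neq a$, the indicator that $R$ is $a$-settled with $\beta_a(R)=x$ is
$$\mathbf 1[n_{xa}=n]\prod_{y\neq a,x}\big(1-\mathbf 1[n_{ya}=n]+\mathbf 1[n_{xy}=n_{ya}=n]\big).$$
Expanding the product gives one term for each pair of sets with $x\in B\subseteq A\subseteq X\setminus\{a\}$. If $|A|=k$ and $|B|=t$, this term is $(-1)^{k-t}$ times the indicator that every agent ranks $a$ below all of $A$ and ranks $x$ first in $B$. That event has measure $((k+1)t)^{-n}$, and there are $\binom{m-1}k\binom kt t$ triples $(A,B,x)$ of these sizes. The $a$-contested profiles thus have measure
$$\sum_{k=1}^{m-1}\binom{m-1}k(k+1)^{-n}\left[(-1)^{k+1}-\sum_{t=1}^k(-1)^{k-t}\binom kt t^{1-n}\right].$$
The term $k=1$ vanishes, and the rest equals $V(m,n)/(m!)^n$.

\end{document}
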